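\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmi}{{\rm (i)}\ }
\newcommand{\rmii}{{\rm (ii)}\ }
\newcommand{\rmiii}{{\rm (iii)}\ }
\newcommand{\rmiv}{{\rm (iv)}\ }
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\W{\mathbb{W}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\Om{\Omega}
\def\om{\omega}
\def\Omb{\overline{\Omega}}
\def\omb{\bar{\omega}}
\def\Fcb{\overline{\mathcal{F}}}
\def\Fbb{\overline{\mathbb{F}}}
\def\Ph{\widehat{\mathbb{P}}}
\def\Qt{\widetilde{\mathbb{Q}}}
\def\Zb{\overline{Z}}
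\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\SG{\mathrm{SG}}

\title{A necessary and sufficient monotonicity principle\\ for optimal Skorokhod embeddings in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the optimal Skorokhod embedding problem for a $d$-dimensional Brownian motion with a general initial law and a Borel reward of class (D). We construct one Borel set of stopped paths which is free of stop-go pairs, and such that an embedding is optimal if and only if it is concentrated on this set. No duality is assumed. The proof rests on a stability property of Skorokhod embeddings in total variation, which also shows that there is no duality gap.
\end{abstract}

\section{Introduction}

Given a Brownian motion and a target distribution, the Skorokhod embedding problem (SEP) asks for a stopping time at which the process has this distribution. In the optimal SEP, one maximizes over all solutions the expectation of a functional of the stopped path.

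Beiglb\"ock, Cox \& Huesmann \cite{BCH} showed that an optimizer lives on a set of paths with no \emph{stop-go pair}: nothing is gained by stopping a running path and prolonging instead a stopped path which ends at the same point. This monotonicity principle extends to higher dimensions and to several marginals, see \cite{BCH,BCH2}. Guo, Tan \& Touzi \cite{GTT} derived it from the Kantorovich duality, which is a hypothesis of their theorem and is available for semicontinuous rewards \cite{BCH,GTT2}. In all these results the condition is only necessary, and the set is built from the optimizer at hand.

The closest work to ours is that of Beiglb\"ock, Nutz \& Stebegg \cite{BNS}. For a one-dimensional Brownian motion started at the origin, they solve a relaxed dual problem with a Borel reward. Under an integrability condition, they deduce that an embedding is optimal if and only if it is concentrated on the contact set of a dual solution. This set does not come with the geometric description of \cite{BCH}, and they ask how the two principles could be unified. In dimension $d\ge2$, duality has been established for semicontinuous rewards, and dual solutions are known under structural assumptions, see Ghoussoub, Kim \& Lim \cite{GKL} and Ghoussoub, Kim \& Palmer \cite{GKP1,GKP2}. We know of neither a duality nor a sufficient support condition for Borel rewards in that setting.

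In this paper we obtain, in every dimension and for a general initial law, a single Borel set with both properties. It characterizes optimality and it has no stop-go pair. More generally, it admits no profitable exchange among finitely many paths. The duality is proved instead of being assumed, and the theorem of \cite{GTT} is a special case of our result.

We do not look for a dual solution. We show instead that a stopping rule which almost embeds the target, and which stays in the region accessible to embeddings, can be corrected on an event of small probability. This stability property closes the duality gap. Applied in the reverse direction, it gives the sufficiency.

Section \ref{sec:MP} contains the statements, and Section \ref{sec:proof} the proofs.

\section{A monotonicity principle characterizing the optimal embeddings}\label{sec:MP}

\subsection{Preliminaries}

Fix $d\ge1$. Let $B$ be the canonical process on $\Om:=C(\R_+,\R^d)$, let $\vartheta_t\om:=\om_{t+\cdot}$, and let $\W_\nu$ be the law of a Brownian motion with initial law $\nu$. We write $\W_x$ when $\nu=\delta_x$, and $\E_x$ for its expectation. Two probability measures $\mu_0,\mu$ on $\R^d$ with finite first moments are given. Unless otherwise specified, stopping times, martingales and evanescent sets refer to $\W:=\W_{\mu_0}$ and to the augmented filtration $\F=(\Fc_t)$ of $B$.

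The space $\Omb:=\Om\times\R_+$ has generic element $\omb=(\om,\theta)$ and canonical element $(B,T)$. Let $\Fbb=(\Fcb_t)$ be the smallest right-continuous filtration to which $B$ is adapted and for which $T$ is a stopping time, completed when needed. A function $f$ on $\Omb$ is \emph{non-anticipative} if $f(\om,\theta)=f(\om_{\theta\wedge\cdot},\theta)$. If it is also Borel, then $f(B,t)$ is an optional process. Paths are concatenated by
\[
\omb\otimes\omb':=(\om\otimes_\theta\om',\theta+\theta'),\qquad
(\om\otimes_\theta\om')_t:=\om_{t\wedge\theta}+\om'_{(t-\theta)^+}-\om'_0 .
\]

A \emph{rule} is a probability $\Q$ on $\Omb$ under which $B$ is an $\Fbb$-Brownian motion. Equivalently, it is the joint law of a Brownian motion in some filtration and of a finite stopping time of this filtration. Its initial law is $\mu_0$ unless we specify another one. We denote by $\beta_\Q$ the law of $B_T$, and we call $\Q$ \emph{u.i.} if $B_{T\wedge\cdot}$ is uniformly integrable. A \emph{continuation} of $\omb$ is a rule with initial law $\delta_{\om_\theta}$.

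Recall from \cite{BC} and \cite[Section 3]{BCH} that the rules with a given initial law form a weakly closed convex set. Moreover, $\E^\Q[X|\Fcb_t]=\E^\Q[X|\Fc_t]$ for every integrable function $X$ of $B$, so that martingales remain martingales under a rule. We write $\|\cdot\|$ for the total variation norm. For rules, it is computed with non-anticipative test functions.

Since $T$ may have infinite mean, we measure time with another clock. Set
\[
\phi(x):=\sqrt{1+|x|^2},\qquad \varrho:=\tfrac12\Delta\phi=\tfrac12\big((d-1)\phi^{-1}+\phi^{-3}\big)\in(0,d/2],\qquad C_t:=\int_0^t\varrho(B_s)\,ds .
\]
Then $\phi(B)-C$ is a continuous martingale. On $\{C_\infty<\infty\}$ it is bounded below, so $\phi(B_t)$ would converge there. Hence $C_\infty=\infty$ a.s. The \emph{occupation measure} of a rule is the absolutely continuous measure
\[
U_\Q(f):=\E^\Q\Big[\int_0^Tf(B_t)\,dC_t\Big].
\]

\begin{Lemma}\label{lem:occ}
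Let $\Q$ be a rule whose initial law $\nu$ has a finite first moment.

\noindent\rmi $U_\Q(1)\ge\beta_\Q(\phi)-\nu(\phi)$, and $\Q$ is u.i.\ if and only if both sides are finite and equal.

\noindent\rmii If $U_\Q(1)<\infty$, then $U_\Q(\Delta f/2\varrho)=\beta_\Q(f)-\nu(f)$ for every Schwartz function $f$.

\noindent\rmiii Two u.i.\ rules with initial law $\nu$ and the same terminal law have the same occupation measure.
\end{Lemma}
\begin{proof}
For (i), let $t\to\infty$ in $\E^\Q[\phi(B_{T\wedge t})]=\nu(\phi)+\E^\Q[C_{T\wedge t}]$ and use the lemmas of Fatou and Scheff\'e. Item (ii) is It\^o's formula. For (iii), take $g\in C_c^\infty$. The Newtonian potential provides a smooth $f$ with bounded gradient and $\frac12\Delta f=g\varrho$. It\^o's formula and uniform integrability then give $U_\Q(g)=\beta_\Q(f)-\nu(f)$.
\end{proof}

\subsection{The optimal embedding problem and its dual}

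An \emph{embedding} is a u.i.\ rule with terminal law $\mu$. We assume that the set $\Pc(\mu)$ of embeddings is not empty. For a Borel non-anticipative reward $\xi:\Omb\to\R$, and with the convention $\infty-\infty=-\infty$, we study
\[
P(\mu):=\sup_{\P\in\Pc(\mu)}\E^\P[\xi].
\]

By Lemma \ref{lem:occ}, all embeddings have the same occupation measure $U$, of mass $c:=\mu(\phi)-\mu_0(\phi)$. Let $u$ be a Borel density of $U$, and let $v_0$ be a Borel density of the measure $f\mapsto\E^\W[\int_0^\infty e^{-C_t}f(B_t)\,dC_t]$. For a Borel set $A\subset\R^d$, consider the penetration time
\[
\tau_A:=\inf\Big\{t\ge0:\int_0^t\1_A(B_s)\,ds>0\Big\},
\]
and define
\[
A_\eps:=\{u<\eps v_0\},\qquad \zeta_\eps:=\tau_{A_\eps},\qquad \zeta:=\sup_{\eps>0}\zeta_\eps=\lim_{\eps\downarrow0}\zeta_\eps .
\]
The set $\{\omb:\theta\le\zeta(\om)\}$ is Borel. It is non-anticipative, since $\theta\le\zeta(\om)$ means that for each $t<\theta$ the path $\om|_{[0,t]}$ spends zero time in some $A_\eps$. A rule, with any initial law, is \emph{confined} if $T\le\zeta$ a.s. We shall see that embeddings are confined. When $d=1$ and $\mu_0=\delta_0$, $\zeta$ is the exit time from the interior of the convex hull of the support of $\mu$.

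Let $\Dc$ be the set of pairs $(\lambda,S)$, where $\lambda$ is a Borel function of linear growth and $S=S_{\cdot\wedge\zeta}$ is an optional strong supermartingale, such that a.s., for all finite $t\le\zeta$,
\begin{equation}\label{eq:dual}
\lambda(B_t)+S_t\ge\xi(B,t)\qquad\mbox{and}\qquad |S_t|\le N_t+L|B_t| .
\end{equation}
Here the constant $L$ and the uniformly integrable martingale $N\ge0$ may depend on $S$. The dual problem is
\[
D(\mu):=\inf_{(\lambda,S)\in\Dc}\big\{\mu(\lambda)+\E^\W[S_0]\big\}.
\]

We say that $\xi$ is \emph{of class (D)} if the variables $\xi(B,\tau)\1_{\{\tau\le\zeta\}}$, for finite stopping times $\tau$, are uniformly integrable. Equivalently (see \cite[Appendix I]{DMB}), there is a uniformly integrable martingale $N\ge0$ with $|\xi(B,t)|\le N_t$ on $[0,\zeta]$. Every bounded reward is of class (D). If $\mu$ is carried by a closed ball, then $\zeta$ is at most the exit time from this ball, so every reward bounded by a polynomial in $\theta$ is of class (D).

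\begin{Theorem}\label{th:dual}
If $\xi$ is of class (D), then $P(\mu)=D(\mu)\in\R$.
\end{Theorem}

\begin{Remark}\label{rem:gap}
\rm Imposing the dual constraint only up to an exit time is an idea of \cite{BNS}, and it is needed. Take $d=1$, $\mu_0=\delta_0$, $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\xi=\1_{\{\max_{t\le\theta}|\om_t|>1\}}$, so that $P(\mu)=0$. Run $B$ to $\pm1$, then to $\{0,\pm(1+\eps)\}$, and from $\pm(1+\eps)$ to $\{\pm1,\pm2\}$. As $\eps\to0$, the expected reward tends to $1$, and the terminal law, which lives on five points, tends to $\mu$. So a constraint imposed at all times gives a dual value of at least $1$. In particular, the duality assumed in \cite{GTT} fails for this bounded reward.
\end{Remark}

\subsection{The monotonicity principle}

For $\Gamma\subset\Omb$, let $\Gamma^<$ be the set of all $\omb$ for which some $\omb'\in\Gamma$ satisfies $\theta'>\theta$ and $\om'_{\theta\wedge\cdot}=\om_{\theta\wedge\cdot}$. As in \cite{GTT}, the set $\SG$ of \emph{stop-go pairs} consists of the $(\omb,\omb')$ such that $\om_\theta=\om'_{\theta'}$ and
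\begin{equation}\label{eq:SG}
\xi(\omb)+\xi(\omb'\otimes\omb'')>\xi(\omb\otimes\omb'')+\xi(\omb')\quad\mbox{whenever }\theta''>0 .
\end{equation}
We shall also exclude exchanges which involve several paths, with possibly different endpoints.

\begin{Definition}\label{def:ex}
A set $\Gamma\subset\Omb$ has the \emph{exchange property} if each $\omb\in\Gamma^<$ has a u.i.\ continuation $\Q_{\omb}$, under which $T>0$ a.s.\ and $\xi(\omb\otimes\cdot)$ is integrable, such that the following holds. For $i=1,\dots,k$, let $p_i>0$, and let either $\omb^i\in\Gamma^<$ and $\Q_i:=\Q_{\omb^i}$, or $\omb^i\in\Gamma$ and $\Q_i$ be its continuation with $T=0$. Then, for all u.i.\ continuations $\Q'_i$ of $\omb^i$,
\[
\sum_ip_i\,\beta_{\Q'_i}=\sum_ip_i\,\beta_{\Q_i}
\quad\Longrightarrow\quad
\sum_ip_i\,\E^{\Q'_i}[\xi(\omb^i\otimes\cdot)]\le\sum_ip_i\,\E^{\Q_i}[\xi(\omb^i\otimes\cdot)] .
\]
\end{Definition}

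The exchange property implies $\SG\cap(\Gamma^<\times\Gamma)=\emptyset$. Indeed, for $(\omb,\omb')\in\Gamma^<\times\Gamma$ with the same endpoint, swapping the two continuations gives
\[
\xi(\omb)+\E^{\Q_{\omb}}[\xi(\omb'\otimes\cdot)]\le\E^{\Q_{\omb}}[\xi(\omb\otimes\cdot)]+\xi(\omb'),
\]
and this is incompatible with \eqref{eq:SG}.

\begin{Theorem}\label{th:MP}
Let $d\ge1$ and let $\xi$ be Borel and non-anticipative. If $\xi$ is of class (D), then there is a Borel non-anticipative set $\Gamma\subset\Omb$ such that

\smallskip
\noindent\rmi every optimizer $\P\in\Pc(\mu)$ satisfies $\P[\Gamma]=1$;

\noindent\rmii $\Gamma$ has the exchange property, and in particular $\SG\cap(\Gamma^<\times\Gamma)=\emptyset$;

\noindent\rmiii every $\P\in\Pc(\mu)$ with $\P[\Gamma]=1$ is an optimizer.

\smallskip
\noindent If one only assumes $P(\mu)=D(\mu)\in\R$, there is still such a set satisfying {\rm(i)} and {\rm(ii)}.
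\end{Theorem}

\begin{Remark}
\rm \rmi In \cite{GTT}, $d=1$ and $\mu_0=\delta_0$. The dual pairs used there belong to $\Dc$ once stopped at $\zeta$, and $P(\mu)\le D(\mu)$ by \eqref{eq:slack} below. So their duality hypothesis, with a finite value, implies $P(\mu)=D(\mu)$. The last assertion of Theorem \ref{th:MP} therefore contains their theorem, with one set for all optimizers.

\noindent\rmii Some integrability is needed for (iii), even when $d=1$, by a counterexample of \cite{BNS}. For a single optimizer, the stop-go property holds under weaker assumptions than ours, see \cite{BCH}. We unify the two principles in the sense that the same set satisfies both. We do not claim that an arbitrary set with the exchange property carries only optimizers.

\noindent\rmiii Adding $f(\om_\theta)$ to $\xi$, with $f$ Borel of linear growth, changes neither the optimizers nor the exchange property. Hence (i)--(iii) also hold for $\xi=\pm|\om_\theta-\om_0|$, with arbitrary marginals of finite first moment.
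\end{Remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{A heuristic argument}

This subsection only explains the plan, and is not used later. Let $\eta_n\ge0$ be the slack in the dual constraint along a minimizing sequence. The natural candidate for $\Gamma$ is $\{\eta_n\to0\}$. If an embedding $\P$ lives on this set, its optimality would follow from $\E^\P[\eta_n]\to0$, but we have no uniform integrability.

We therefore modify $\P$ on a small event so that the expected slack becomes small. The new rule is almost optimal for its own terminal law, which is no longer $\mu$. To compare it with a competitor $\Q\in\Pc(\mu)$, we must modify $\Q$ on a small event so as to reach exactly this new law. Now an interrupted rule can be completed to a given target as long as it has nowhere exceeded the occupation measure of that target. So the point is to show that paths rarely enter the region where the two occupation densities differ by more than a small fraction.

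\subsection{Confined rules}

\begin{Lemma}\label{lem:terminal}
For every initial law, a.s., $\zeta=t+\zeta\circ\vartheta_t$ for all finite $t\le\zeta$.
\end{Lemma}
\begin{proof}
On every path, $\tau_A=t+\tau_A\circ\vartheta_t$ for $t\le\tau_A$. This settles the case $t<\zeta$. It remains to prove that $\zeta\circ\vartheta_\zeta=0$ on $\{0<\zeta<\infty\}$.

As $t\downarrow0$, $t+\zeta_\eps\circ\vartheta_t$ decreases to $\zeta_\eps$, so $h_\eps(x):=\E_x[e^{-\zeta_\eps}]$ is $1$-excessive. Since $h_\eps\le1$, the function $h_\eps(x)-|x|^2/d$ is superharmonic. By Doob's theorem \cite{Doob}, superharmonic functions are a.s.\ continuous along Brownian paths on $(0,\infty)$. For $\eps'\le\eps$ we have $\zeta_\eps\circ\vartheta_{\zeta_{\eps'}}=0$ on $\{\zeta<\infty\}$, hence $h_\eps(B_{\zeta_{\eps'}})=1$ by the strong Markov property. Letting $\eps'\downarrow0$ gives $h_\eps(B_\zeta)=1$ on $\{0<\zeta<\infty\}$. Thus $\zeta_\eps\circ\vartheta_\zeta=0$ a.s.\ on this event, for every $\eps$.
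\end{proof}

Let $\chi$ stand for either $\zeta$ or $\infty$. For $q\ge1$ and bounded Borel $f\ge0$, set
\[
R_qf(x):=\E_x\Big[\int_0^\chi e^{-qC_t}f(B_t)\,dC_t\Big].
\]
Then $R_q1\le1/q$ and $R_1=R_q+(q-1)R_1R_q$. For a Borel set $A$ and $k\in\N$, let $I_t:=\int_0^t\1_A(B_s)\,dC_s$ and
\[
e_k(x):=\E_x\Big[\int_0^\chi e^{-qC_t-kI_t}\,k\,dI_t\Big],\qquad
m_k:=k\1_A(1-e_k),\qquad
e_A(x):=\E_x\big[e^{-qC_{\tau_A}}\1_{\{\tau_A<\chi\}}\big].
\]
Note that $0\le e_k\le1$, that $e_k\to e_A$ pointwise, and that $m_k\ge0$ vanishes outside $A$.

\begin{Lemma}\label{lem:pot}
We have $R_qm_k=e_k$. Moreover, let $\Q$ be a rule with initial law $\nu$, such that $T\le\chi$ a.s.\ and $U_\Q(1)<\infty$. Then
\begin{gather}
U_\Q(f)=\nu(R_qf)-\beta_\Q(R_qf)+q\,U_\Q(R_qf),\label{eq:dynkin}\\
\E^\Q\Big[\big(1-e^{-q(C_T-C_{\tau_A})}e_A(B_T)\big)\1_{\{\tau_A<T\}}\Big]\le\liminf_{k\to\infty}U_\Q(m_k).\label{eq:hit}
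\end{gather}
\end{Lemma}
\begin{proof}
By the Markov property and Fubini's theorem,
\[
R_q(k\1_Ae_k)(x)=\E_x\Big[\int_0^\chi e^{-qC_t}(1-e^{-kI_t})\,k\,dI_t\Big]=R_q(k\1_A)(x)-e_k(x),
\]
which is the first claim.

Next, put $X_t:=\int_t^\chi e^{-q(C_s-C_t)}f(B_s)\,dC_s$ for $t\le\chi$. By Lemma \ref{lem:terminal} and the strong Markov property, $\E^\Q[X_\sigma|\Fcb_\sigma]=R_qf(B_\sigma)$ for every $\Fbb$-stopping time $\sigma\le T$. Taking expectations in $X_T-X_0=\int_0^T(qX_t-f(B_t))\,dC_t$ yields \eqref{eq:dynkin}.

Finally, choose $f=m_k$. On $\{\tau_A<T\}$,
\[
X_{\tau_A}\le e^{-q(C_T-C_{\tau_A})}X_T+\int_0^Tm_k(B_t)\,dC_t ,
\]
and therefore
\[
\E^\Q\big[\big(e_k(B_{\tau_A})-e^{-q(C_T-C_{\tau_A})}e_k(B_T)\big)\1_{\{\tau_A<T\}}\big]\le U_\Q(m_k).
\]
Let $k\to\infty$. Since $\tau_A\circ\vartheta_{\tau_A}=0<\chi\circ\vartheta_{\tau_A}$ on $\{\tau_A<\chi\}$, we have $e_A(B_{\tau_A})=1$ a.s.\ there, and \eqref{eq:hit} follows.
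\end{proof}

\begin{Lemma}\label{lem:conf}
\rmi Every embedding is confined.

\noindent\rmii Let $\Q,\Q'$ be rules with arbitrary initial laws. If $\Q'$ is confined, $U_{\Q'}(1)<\infty$ and $U_\Q\le U_{\Q'}$, then $\Q$ is confined.
\end{Lemma}
\begin{proof}
Apply \eqref{eq:hit} with $\chi=\infty$, $q=1$ and $A=A_\eps$. As $\zeta_\eps\le\zeta$,
\[
\E^\Q\big[(1-e^{-(C_T-C_\zeta)})\1_{\{\zeta<T\}}\big]\le a_\eps:=\liminf_kU_\Q(m_k).
\]
Since $C$ is strictly increasing, it suffices to show that $a_\eps\to0$. If $\Q$ is an embedding, then
\[
U(m_k)\le\eps\int v_0m_k\,dx=\eps\mu_0(e_k)\le\eps .
\]

In case (ii), let $\nu'$ be the initial law of $\Q'$, and let $\ell(f):=\nu'(f)-\beta_{\Q'}(f)+U_{\Q'}(f)$. By \eqref{eq:dynkin}, $a_\eps\le\lim_k\ell(e_k)=\ell(e_{A_\eps})$. As $\eps\downarrow0$, this tends to $\ell(g)$, where $g(x):=\E_x[e^{-C_\zeta}]$. Now use \eqref{eq:dynkin} for $\Q'$ with $\chi=\zeta$, $q=1$ and $f=1$. Then $R_11=1-g$, so that $U_{\Q'}(1)=\ell(1-g)=U_{\Q'}(1)-\ell(g)$. Hence $\ell(g)=0$.
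\end{proof}

Let $\Qc_r$ be the convex set of confined rules with initial law $\mu_0$ and $U_\Q(1)\le r$.

\begin{Lemma}\label{lem:compact}
For continuous $f\ge0$, the map $\Q\mapsto U_\Q(f)$ is weakly lower semicontinuous. For $r<\infty$, the rules with a given initial law $\nu$ and $U_\Q(1)\le r$ form a weakly compact set, and so does $\Qc_r$.
\end{Lemma}
\begin{proof}
The function $\int_0^Tf(B_t)\,dC_t$ is nonnegative and continuous on $\Omb$, which gives the first claim. Tightness follows from $\Q[T>t]\le\W_\nu[C_t\le a]+r/a$ for all $a>0$. By Lusin's theorem, $\zeta$ is continuous on a compact set $F\subset\Om$ with $\W[F]\ge1-\eps$. The closed set $\{\omb:\om\in F,\ \theta\le\zeta(\om)\}$ has probability at least $1-\eps$ under every confined rule, hence under every weak limit of such rules. So $\Qc_r$ is closed.
\end{proof}

\subsection{Technical results}

We call a sequence $(\Q_j)$ \emph{approximating} if $\Q_j\in\Qc_{r_j}$ for some finite numbers $r_j\to c$, and $\|\beta_{\Q_j}-\mu\|\to0$. A constant sequence of embeddings is approximating. We abbreviate $\beta_j:=\beta_{\Q_j}$ and $U_j:=U_{\Q_j}$, and denote by $u_j$ a Borel density of $U_j$. Primes refer to a second sequence $(\Q'_j)$.

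\begin{Lemma}\label{lem:TV}
If $(\Q_j)$ is approximating, then $\|U_j-U\|\to0$.
\end{Lemma}
\begin{proof}
Any weak limit point $\Q$ has $\beta_\Q=\mu$ and $U_\Q(1)\le c$, so it is an embedding by Lemma \ref{lem:occ}. By Lemma \ref{lem:compact}, $\liminf U_j(f)\ge U(f)$ for all continuous $f\ge0$. As $\limsup U_j(1)\le U(1)$, we get $U_j\to U$ weakly, and the sequence is tight.

Now let $|f|\le1$ be Borel and vanish outside a fixed ball. Set $f_s:=\varrho^{-1}\,p_s*(\varrho f)$, where $p_s$ is the heat kernel. The Markov property gives $U_\Q(f_s)=\E^\Q[\int_s^{T+s}(\varrho f)(B_t)\,dt]$. Hence $|U_\Q(f_s)-U_\Q(f)|\le sd$ whenever $U_\Q(1)<\infty$. For fixed $s>0$, the functions $f_s$ are uniformly bounded and equicontinuous at every point, so $U_j(f_s)\to U(f_s)$ uniformly in $f$. We conclude by letting $s\downarrow0$ and using tightness.
\end{proof}

The next estimate is the core of the paper.

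\begin{Proposition}\label{prop:key}
Let $(\Q_j)$ and $(\Q'_j)$ be approximating sequences, let $\delta>0$, and let $E_j:=\{|u'_j-u|>\delta u\}$. Then $\Q_j[\tau_{E_j}<T]\to0$.
\end{Proposition}
\begin{proof}
We take $\chi=\zeta$ throughout. Let $v\le v_0$ be a Borel density of $f\mapsto\mu_0(R_1f)$, and let $G_\eps:=\{u<\eps v\}\subset A_\eps$. Since embeddings are confined, \eqref{eq:dynkin} and $0\le R_qm_k\le1$ give, for every $A$, $q$ and $k$,
\begin{equation}\label{eq:close}
|U_j(m_k)-U(m_k)|\le\|\beta_j-\mu\|+q\|U_j-U\|.
\end{equation}
The same holds with primes. The right side tends to $0$ by Lemma \ref{lem:TV}.

\smallskip
\noindent\rmi We first show that
\begin{equation}\label{eq:G}
\lim_{\eps\downarrow0}\ \limsup_{j\to\infty}\ \Q_j[\tau_{G_\eps}<T]=0 .
\end{equation}
Take $A=G_\eps$ and any $q\ge1$. By the resolvent equation,
\[
U(m_k)\le\eps\int vm_k\,dx=\eps\mu_0(R_1m_k)=\eps\mu_0\big(e_k+(q-1)R_1e_k\big)\le\eps q .
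\]
By \eqref{eq:hit}, $\Q_j[\tau_A<T]\le\beta_j(e_A)+\liminf_kU_j(m_k)$. Using \eqref{eq:close} and $\tau_A\ge\zeta_\eps$, we obtain
\[
\limsup_j\Q_j[\tau_{G_\eps}<T]\le\mu(e_A)+\eps q\le\E^{\W_\mu}\big[e^{-qC_{\zeta_\eps}}\1_{\{\zeta>0\}}\big]+\eps q .
\]
As $\eps\downarrow0$, the right side tends to $\E^{\W_\mu}[e^{-qC_\zeta}\1_{\{\zeta>0\}}]$, which vanishes as $q\to\infty$. This proves \eqref{eq:G}.

\smallskip
\noindent\rmii Now fix $\eps>0$. Take $q=1$ and $A=A_j^\pm:=\{\pm(u'_j-u)>\delta u\}\setminus G_\eps$. On this set, $\eps\delta v\le\delta u\le\pm(u'_j-u)$. Hence, by \eqref{eq:close},
\[
\mu_0(e_k)=\int vm_k\,dx\le\frac{|U'_j(m_k)-U(m_k)|}{\eps\delta}\le\frac{\|\beta'_j-\mu\|+\|U'_j-U\|}{\eps\delta}.
\]
Letting $k\to\infty$ and then $j\to\infty$, we get $\mu_0(e_{A_j^\pm})\to0$. Since $\Q_j$ is confined, for every $r>0$,
\[
\Q_j[\tau_A<T]\le\Q_j[C_T>r]+\W[\tau_A<\zeta,\ C_{\tau_A}\le r]\le U_j(1)/r+e^r\mu_0(e_A).
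\]
Thus $\Q_j[\tau_{A_j^\pm}<T]\to0$. As $\tau_{E_j}\ge\tau_{G_\eps}\wedge\tau_{A_j^+}\wedge\tau_{A_j^-}$, the result follows from \eqref{eq:G}.
\end{proof}

The following lemma is a form of Rost's theorem \cite{Rost}. We include a proof because we need the bound on the occupation measure.

\begin{Lemma}\label{lem:rost}
Let $\rho,\beta$ be probability measures and $w$ a finite positive measure on $\R^d$, with $w(\Delta f/2\varrho)=\beta(f)-\rho(f)$ for all Schwartz functions $f$. Then there is a rule $\Q$ with initial law $\rho$, $\beta_\Q=\beta$ and $U_\Q\le w$.
\end{Lemma}
\begin{proof}
The measure $o:=w/\varrho$ is tempered, and $\frac12\Delta o=\beta-\rho$. Let $k_q$ be the law of a Brownian increment over an independent exponential time of rate $q\ge1$. Then $(q-\frac12\Delta)k_q=q\delta_0$, and convolution with $k_q$ gives
\[
(\rho+qo)*k_q=qo+\beta*k_q .
\]
Start $B$ from $\rho$. At each jump time of an independent Poisson process of rate $q$, stop with probability $s(B)$, where $s:=d(\beta*k_q)/d(qo+\beta*k_q)$. Call this time $\tau$.

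Let $\gamma_n$ be the sum, over the first $n$ jump times, of the laws of $B$ restricted to the event that $\tau$ is strictly later. Then $\gamma_0=0$ and $\gamma_{n+1}=(1-s)\cdot((\rho+\gamma_n)*k_q)$. By induction, $\gamma_n\le qo$, so $\gamma:=\sup_n\gamma_n\le qo$. The law of $B_\tau$ on $\{\tau<\infty\}$ is $s\cdot((\rho+\gamma)*k_q)\le\beta*k_q$. The occupation measure up to $\tau$ is
\[
q^{-1}\varrho\cdot((\rho+\gamma)*k_q)\le w+q^{-1}\varrho\cdot(\beta*k_q).
\]
In particular $C_\tau$ is integrable. So $\tau<\infty$ a.s., and $B_\tau$ has law $\beta*k_q$. By Lemma \ref{lem:compact}, these rules have a limit point as $q\to\infty$, and it has the required properties.
\end{proof}

\begin{Proposition}[Stability]\label{prop:stab}
Let $(\Q_j)$ and $(\Q'_j)$ be approximating sequences. Let $\Q''_j$ be u.i.\ confined rules whose terminal laws and occupation measures satisfy $\|\beta''_j-\mu\|\to0$ and $U''_j\ge U'_j$. Then there are u.i.\ confined rules $\Qt_j$ with terminal laws exactly $\beta''_j$ and $\|\Qt_j-\Q_j\|\to0$.
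\end{Proposition}
\begin{proof}
Fix $\delta\in(0,1)$. Set $a:=(1-\delta)/(1+\delta)$ and
\[
F_j:=\{|u_j-u|>\delta u\}\cup\{|u'_j-u|>\delta u\}.
\]
Outside $F_j$ we have $au_j\le u'_j$. By Proposition \ref{prop:key}, applied twice, $\Q_j[\tau_{F_j}<T]\to0$.

Extend $(\Omb,\Q_j)$ by two independent uniform variables $V_1,V_2$ known at time $0$. With $g:=d(\beta_j\wedge\beta''_j)/d\beta_j$, define
\[
\sigma:=(T\wedge\tau_{F_j})\1_{\{V_1\le a\}},\qquad H:=\{V_1\le a,\ T\le\tau_{F_j},\ V_2\le g(B_T)\}.
\]
The event $H$ is known at time $\sigma$, and $\sigma=T$ on $H$. The occupation measure $O$ up to $\sigma$ satisfies $O\le a\1_{F_j^c}U_j\le U''_j$. Let $\pi$ and $\rho$ be the laws of $B_\sigma$ restricted to $H$ and to $H^c$. Then $\pi\le g\beta_j\le\beta''_j$.

If $\rho=0$, we stop at $\sigma$. Otherwise, by Lemma \ref{lem:occ}(ii), the positive measures $\rho$, $\beta''_j-\pi$ and $U''_j-O$ satisfy the hypothesis of Lemma \ref{lem:rost} after division by $\rho(1)$. We then stop at $\sigma$ on $H$. On $H^c$, we continue after $\sigma$ with the rule given by that lemma, conditioned on its starting point $B_\sigma$.

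The resulting rule $\Qt_j$ has terminal law $\beta''_j$ and occupation measure at most $U''_j$. It is u.i.\ by Lemma \ref{lem:occ}(i), and confined by Lemma \ref{lem:conf}(ii). It agrees with $\Q_j$ on $H$, so
\[
\|\Qt_j-\Q_j\|\le2\big(1-a+\Q_j[\tau_{F_j}<T]+\|\beta_j-\beta''_j\|\big).
\]
The upper limit of the right side is at most $4\delta$, and a diagonal argument concludes.
\end{proof}

We also need a minimax inequality for Borel functions. It relies on the functional form of Choquet's capacitability theorem \cite{Choquet}, as used in \cite{Kellerer,BNT,BNS}. Let $J$ be a nondecreasing real functional on the $[0,1]$-valued functions on a Polish space. Suppose that $J$ is continuous along all nondecreasing sequences, and along nonincreasing sequences of upper semicontinuous (u.s.c.) functions. Then $J(G)=\sup\{J(G'):G'\le G,\ G'\mbox{ u.s.c.}\}$ for every Borel $G$.

\begin{Lemma}\label{lem:minimax}
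Let $r<\infty$ be nonnegative, $b>0$, and let $G:\Omb\to\R$ be bounded and Borel. Then, with $\psi$ ranging over Borel functions,
\[
\inf_{0\le\psi\le2b}\ \sup_{\Q\in\Qc_r}\big\{\E^\Q[G]+\mu(\psi)-\beta_\Q(\psi)\big\}
=\sup_{\Q\in\Qc_r}\big\{\E^\Q[G]-b\|\beta_\Q-\mu\|\big\}.
\]
\end{Lemma}
\begin{proof}
By scaling, we may assume $0\le G\le1$. Denote the two sides by $J(G)$ and $J'(G)$, and extend $J$ to non-measurable functions by using outer expectations. Clearly $J\ge J'$. If $G$ is u.s.c., then $J(G)=J'(G)$ by the minimax theorem \cite{Sion}, applied on the compact convex set $\Qc_r$ with continuous $\psi$. In this case the function maximized in $J'$ is u.s.c.\ on $\Qc_r$. Hence $J$ is continuous along nonincreasing sequences of u.s.c.\ functions.

Let now $G_n\uparrow G$ and $l:=\lim J(G_n)$. Choose $\psi_n$ which is $1/n$-optimal for $J(G_n)$. The sequence $(\psi_n)$ is bounded in $L^2(\mu)$, so there are convex combinations $\tilde\psi_n$ of $\psi_n,\psi_{n+1},\dots$ which converge $\mu$-a.e. For $m\le n$ and $\Q\in\Qc_r$,
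\[
\E^\Q[G_m]+\mu(\tilde\psi_n)-\beta_\Q(\tilde\psi_n)\le l+1/n .
\]
Set $\psi:=\limsup\tilde\psi_n$ everywhere. Then $\mu(\tilde\psi_n)\to\mu(\psi)$, and $\limsup\beta_\Q(\tilde\psi_n)\le\beta_\Q(\psi)$ by Fatou's lemma. Letting $n\to\infty$ and then $m\to\infty$ gives $J(G)\le l$. Choquet's theorem now applies and yields $J(G)\le J'(G)$ for Borel $G$.
\end{proof}

\subsection{Proof of Theorems \ref{th:dual} and \ref{th:MP}}

Let $(\lambda,S)\in\Dc$. By \eqref{eq:dual}, $S$ is of class (D) on bounded intervals. Mertens' decomposition \cite[Appendix I]{DMB} gives $S=M-K$, where $M$ is a martingale and $K$ is a nondecreasing predictable process with $K_0=0$. Both are constant after $\zeta$, and $M$ is continuous since the filtration is Brownian. Define the \emph{slack}
\[
\eta(B,t):=\lambda(B_t)+M_t-\xi(B,t)\ \ge\ K_t\ \ge\ 0\qquad\mbox{on }[0,\zeta].
\]
Under a u.i.\ confined rule $\Q$, the process $S_{T\wedge\cdot}$ is uniformly integrable by \eqref{eq:dual}. Then $K_T$ is integrable, and $M_{T\wedge\cdot}$ is a uniformly integrable martingale. Therefore
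\begin{equation}\label{eq:slack}
0\le\E^\Q[\eta]=\beta_\Q(\lambda)+\E^\W[S_0]-\E^\Q[\xi].
\end{equation}
With Lemma \ref{lem:conf}(i), this shows that $P(\mu)\le D(\mu)$.

If $\xi$ is of class (D), then $|\xi|\le\E^\Q[N_\infty|\Fcb_T]$ under every confined rule $\Q$. So $\xi$ is uniformly integrable over these rules. In particular,
\begin{equation}\label{eq:cont}
\Q\mapsto\E^\Q[\xi]\ \mbox{ is bounded and uniformly continuous for $\|\cdot\|$ on confined rules.}
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{th:dual}.}
\rmi By truncation and uniform integrability, Lemma \ref{lem:minimax} holds for $G=\xi$. Apply it with $b=j$ and $r_j:=c+1/j$. We obtain Borel functions $0\le\psi_j\le2j$ and rules $\Q_j\in\Qc_{r_j}$ such that
\[
P(\mu)\le\mu(\psi_j)+\Phi_j(r_j)\le\E^{\Q_j}[\xi]-j\|\beta_j-\mu\|+1/j,
\quad\mbox{where }\ \Phi_j(r):=\sup_{\Q\in\Qc_r}\E^\Q[\xi-\psi_j(B_T)].
\]
By \eqref{eq:cont}, $\|\beta_j-\mu\|\to0$, so $(\Q_j)$ is approximating. Use Proposition \ref{prop:stab} with $\Q'_j=\Q''_j$ a fixed embedding. It provides embeddings $\Qt_j$ with $\|\Qt_j-\Q_j\|\to0$. Hence $\limsup\E^{\Q_j}[\xi]\le P(\mu)$, and $\mu(\psi_j)+\Phi_j(r_j)\to P(\mu)$.

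\smallskip
\noindent\rmii The function $\Phi_j$ is finite, concave and nondecreasing on $\R_+$. Let $\kappa_j\ge0$ be a supergradient at $r_j>0$, so that $\Phi_j(r)-\kappa_jr\le\Phi_j(r_j)-\kappa_jc$ for all $r\ge0$. Set
\[
\lambda_j:=\psi_j+\kappa_j\phi,\qquad Y^j_t:=\xi(B,t\wedge\zeta)-\lambda_j(B_{t\wedge\zeta}).
\]
For a bounded stopping time $\tau$, put $r:=\E^\W[C_{\tau\wedge\zeta}]$. Then $\E^\W[\phi(B_{\tau\wedge\zeta})]=\mu_0(\phi)+r$, and so
\[
\E^\W[Y^j_\tau]\le\Phi_j(r)-\kappa_jr-\kappa_j\mu_0(\phi)\le\Phi_j(r_j)-\kappa_j\mu(\phi).
\]
Let $S^j$ be the Snell envelope of $Y^j$ over bounded stopping times, that is, the increasing limit of its Snell envelopes with finite horizon. We use the following standard facts, see \cite{EK} and \cite[Appendix I]{DMB}. The process $S^j$ is an optional strong supermartingale. It satisfies $S^j_\sigma=\operatorname{ess\,sup}_{\tau\ge\sigma}\E[Y^j_\tau|\Fc_\sigma]$ for bounded $\sigma$, and this family is directed upwards. Finally, up to evanescence,
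\begin{equation}\label{eq:snell}
S^j_t=\max(Y^j_t,S^j_{t+}).
\end{equation}
Since $\lambda_j\ge0$, we have $Y^j\le S^j\le N_{\cdot\wedge\zeta}$. Thus $(\lambda_j,S^j)\in\Dc$, and
\[
\mu(\lambda_j)+\E^\W[S^j_0]\le\mu(\psi_j)+\Phi_j(r_j)\longrightarrow P(\mu).
\]
Hence $D(\mu)\le P(\mu)$, and the value is finite by \eqref{eq:cont}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:MP}, items (i) and (ii).}
If there is no optimizer, $\Gamma=\emptyset$ satisfies all three items. Otherwise, choose $(\lambda_n,S^n)\in\Dc$ with $\mu(\lambda_n)+\E^\W[S^n_0]\le P(\mu)+2^{-n}$. When $\xi$ is of class (D), we extract this sequence from the one just constructed. Let $M^n,K^n,\eta_n,N^n,L_n$ be the associated objects. By \eqref{eq:slack},
\begin{equation}\label{eq:sum}
\E^\P[\eta_n]\le2^{-n}\quad\mbox{for every optimizer }\P .
\end{equation}
We use the optional section theorem \cite[IV.84]{DMA} in the following form: an optional set is evanescent if every stopping time a.s.\ avoids it.

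\smallskip
\noindent\emph{Step 1. A pathwise dual inequality.}
For an integrable Borel function $X$ on $\Om$, let
\[
\Pi X(\om,t):=\int X(\om\otimes_t\om')\,\W_0(d\om'),
\]
with value $0$ where the integral does not converge absolutely. This function is Borel and non-anticipative. By the strong Markov property and the section theorem, the integral converges outside an evanescent set, and $\Pi X$ is indistinguishable from the martingale $\E[X|\Fc_t]$. This holds for any initial law.

Take Borel versions of $N^n_\infty\ge0$ and of $M^n_m$ for $m\in\N$. We work with the versions $N^n:=\Pi N^n_\infty$, and $M^n:=\Pi M^n_m$ on $[m-1,m)$. Then $\eta_n$ is Borel and non-anticipative. There is a Borel set $\Om_0$ of full measure on which, for all $n$ and $m$:
\begin{itemize}
\item all these integrals converge at all times, and $M^n=\Pi M^n_m$ on $[0,m]$;
\item for all finite $t\le\zeta$, one has $\zeta=t+\zeta\circ\vartheta_t$, $\eta_n(B,t)\ge0$ and $M^n_t\ge-N^n_t-L_n|B_t|$.
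\end{itemize}
We claim that if $\Pi\1_{\Om_0}(\omb)=1$, $\theta\le\zeta(\om)$, and $\Q$ is a u.i.\ confined continuation of $\omb$, then
\begin{equation}\label{eq:path}
\E^\Q[\xi(\omb\otimes\cdot)]\le M^n(\omb)+\beta_\Q(\lambda_n)\quad\mbox{for all }n .
\end{equation}
Indeed, $\Q$-a.s., $\om\otimes_\theta B\in\Om_0$, and hence $\theta+T\le\zeta(\om\otimes_\theta B)$. Moreover,
\[
\Pi X(\om\otimes_\theta B,\theta+s)=\Pi[X(\om\otimes_\theta\cdot)](B,s).
\]
So $N^n(\om\otimes_\theta B,\theta+\cdot)$ is a uniformly integrable martingale under $\Q$, and $M^n(\om\otimes_\theta B,(\theta+T)\wedge m)$ has mean $M^n(\omb)$ for $m\ge\theta$. The lower bound on $M^n$ is uniformly integrable along these times. Fatou's lemma then gives $\E^\Q[M^n(\omb\otimes\cdot)]\le M^n(\omb)$, and \eqref{eq:path} follows from $\eta_n\ge0$.

\smallskip
\noindent\emph{Step 2. A maximal optimizer.}
For a rule $\P$, let $Z^\P_t:=\P[T>t|B]$. We take a Borel version whose paths are all nonincreasing and right-continuous with values in $[0,1]$, and which is adapted to the raw right-continuous filtration of $B$. Let $z_\P:=\inf\{t:Z^\P_t=0\}$, so that $T\le z_\P$, $\P$-a.s.

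Choose optimizers $\P_1,\P_2,\dots$ such that $\sup_iz_{\P_i}$ is the $\W$-essential supremum of $z_\P$ over all optimizers. Set $\Ph:=\sum_i2^{-i}\P_i$ and $Z:=Z^{\Ph}$. By Lemma \ref{lem:occ}(i), $\Ph$ is an embedding, and it satisfies \eqref{eq:sum}. Since $z_{\Ph}=\sup_iz_{\P_i}$ a.s., we have $T\le z_{\Ph}$ a.s.\ under every optimizer.

The function $\Zb(\om,t):=\Pi Z_t(\om,t)$ is Borel, non-anticipative and indistinguishable from $Z$. When $\Zb(\omb)>0$, we define, as in \cite{BCH}, the conditional law
\[
\Q_{\omb}(d\om',d\theta'):=\frac{\1_{\{\theta'>0\}}}{\Zb(\omb)}\,\W_{\om_\theta}(d\om')\,\big(-d_{\theta'}Z_{\theta+\theta'}(\om\otimes_\theta\om')\big).
\]
By Blumenthal's law, $Z_\theta(\om\otimes_\theta\om')=\Zb(\omb)$ for $\W_{\om_\theta}$-a.e.\ $\om'$. So $\Q_{\omb}$ is a continuation of $\omb$ with $T>0$ as soon as it has mass one. For Borel $X\ge0$ on $\Omb$ and a stopping time $\tau$, the strong Markov property gives, on $\{\tau<\infty\}$,
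\[
\E^{\Ph}\big[X\1_{\{\tau<T\}}\big|\Fc_\tau\big]=\Zb(B,\tau)\int X((B,\tau)\otimes\cdot)\,d\Q_{(B,\tau)} ,
\]
where the right side is $0$ if $\Zb(B,\tau)=0$.

We apply this to the $\Ph$-integrable functions $1$, $\1_{\{T>\zeta\}}$, $\phi(B_T)$, $C_T$, $(M^n_T)^\pm$ and $\sum_n|\eta_n|$. We also use optional stopping for $\phi(B)-C$ and $M^n$, which are uniformly integrable martingales on $[0,T]$ under $\Ph$. By the section theorem, the following holds for all $\omb$ with $\Zb(\omb)>0$ outside an evanescent set:
\begin{itemize}
\item[(a)] $\Q_{\omb}$ has mass one and is confined;
\item[(b)] $\phi(B_T)$ and $C_T$ are $\Q_{\omb}$-integrable and $\E^{\Q_{\omb}}[\phi(B_T)-C_T]=\phi(\om_\theta)$, so $\Q_{\omb}$ is u.i.;
\item[(c)] for all $n$, $M^n(\omb\otimes\cdot)$ is $\Q_{\omb}$-integrable with mean $M^n(\omb)$;
\item[(d)] $\sum_n\E^{\Q_{\omb}}[|\eta_n|(\omb\otimes\cdot)]<\infty$.
\end{itemize}

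\smallskip
\noindent\emph{Step 3. The set $\Gamma$.}
Let $\Om_1$ be a Borel set of full measure such that, for all $\om\in\Om_1$ and $t\ge0$, we have $\Pi\1_{\Om_0}(\om,t)=1$ and $\Zb(\om,t)=Z_t(\om)$, and (a)--(d) hold at $(\om,t)$ whenever $\Zb(\om,t)>0$. Define
\[
\Gamma:=\big\{\omb:\ \Pi\1_{\Om_1}(\omb)=1,\ \ \theta\le\zeta(\om),\ \ \Zb(\om,t)>0\mbox{ for all rational }t\in[0,\theta),\ \ \eta_n(\omb)\to0\big\}.
\]
This set is Borel and non-anticipative. It carries every optimizer, by Lemma \ref{lem:conf}, Step 2 and \eqref{eq:sum}. This proves (i).

Each $\omb\in\Gamma\cup\Gamma^<$ agrees up to time $\theta$ with a path of $\Om_1$, and satisfies $\theta\le\zeta(\om)$. So \eqref{eq:path} applies to it. If $\omb\in\Gamma^<$, then $\Zb(\omb)>0$ because $Z$ is nonincreasing. Hence (a)--(d) hold, and $\xi(\omb\otimes\cdot)$ is $\Q_{\omb}$-integrable.

Now take $\omb^i,p_i,\Q_i,\Q'_i$ as in Definition \ref{def:ex}, with $\sum_ip_i=1$. The u.i.\ rules $\sum_ip_i\Q_i$ and $\sum_ip_i\Q'_i$ have the same initial and terminal laws, hence the same occupation measure. The first one is confined, so every $\Q'_i$ is confined by Lemma \ref{lem:conf}(ii). By \eqref{eq:path} and (c),
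\[
\sum_ip_i\,\E^{\Q'_i}[\xi(\omb^i\otimes\cdot)]
\le\sum_ip_i\big(M^n(\omb^i)+\beta_{\Q_i}(\lambda_n)\big)
=\sum_ip_i\,\E^{\Q_i}[(\xi+\eta_n)(\omb^i\otimes\cdot)].
\]
The terms in $\eta_n$ tend to $0$, by (d) for running paths and by the definition of $\Gamma$ for stopped paths. This proves (ii). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:MP}, item (iii).}
Let $\xi$ be of class (D), and let $\P\in\Pc(\mu)$ satisfy $\P[\Gamma]=1$. There are numbers $\eps_n>0$ with $\eps_n\to0$ and $\P[\eta_n>\eps_n]\le\eps_n$. In Steps 1 and 2 we fix $n$ and drop it from the notation. Recall that $S$ is the Snell envelope of $Y$, and that $\eta=M-Y=K+S-Y$ on $[0,\zeta]$.

\smallskip
\noindent\emph{Step 1. Interrupting $\P$.}
Let $\tau^0:=\inf\{t:K_t>\eps\}$. Let $\tau^1:=\tau^0$ on $\{\tau^0<\infty,\ K_{\tau^0}>\eps\}$, and $\tau^1:=\infty$ elsewhere. Then $\tau^1$ is a strictly positive stopping time of the Brownian filtration. It is therefore announced by stopping times $\tau^1_i<\tau^1$ increasing to $\tau^1$.

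Put $\sigma_i:=\tau^0\wedge\tau^1_i\wedge i$. Then $K_{\sigma_i}\le\eps$. On $\{K_T\le\eps\}$ we have $T\le\tau^0$ and $T<\tau^1$, so $\sigma_i\ge T$ for large $i$. Since $\P[K_T>\eps]\le\P[\eta>\eps]\le\eps$, we can fix $i$ such that the bounded $\Fbb$-stopping time $\sigma:=\sigma_i\wedge T$ satisfies
\[
K_\sigma\le\eps\qquad\mbox{and}\qquad\P[\sigma<T]\le2\eps .
\]

\smallskip
\noindent\emph{Step 2. Continuing almost optimally.}
Let $H:=\{\eta(B,\sigma)>\eps\}\in\Fcb_\sigma$. On $H$ we have $S_\sigma>Y_\sigma$, so $S_\sigma=S_{\sigma+}$ by \eqref{eq:snell}. Let $\sigma'$ be the first point of the grid $l^{-1}\N$ strictly after $\sigma$. By \eqref{eq:dual} and uniform integrability, we can choose $l$ so large that
\[
\E^\P[S_{\sigma'}\1_H]\ge\E^\P[S_\sigma\1_H]-\eps .
\]
For each of the finitely many values $t$ of $\sigma'$, choose a bounded $\F$-stopping time $\tau_t\ge t$ in such a way that
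\[
\sum_t\E^\W\big|S_t-\E[Y_{\tau_t}|\Fc_t]\big|\le\eps .
\]
Define $T'':=\sigma$ on $H^c$ and $T'':=\tau_{\sigma'}\wedge\zeta$ on $H$. This is a bounded $\Fbb$-stopping time with $\sigma\le T''\le\zeta$. Conditioning a function of $B$ on $\Fcb_t$ or on $\Fc_t$ gives the same result, and $Y$ is constant after $\zeta$. Hence $\E^\P[Y_{T''}\1_H]\ge\E^\P[S_\sigma\1_H]-2\eps$. By optional stopping for $M$,
\[
\E^\P[\eta(B,T'')\1_H]=\E^\P[(M_\sigma-Y_{T''})\1_H]\le\E^\P[K_\sigma\1_H]+2\eps .
\]
As $\eta(B,T'')\le\eps$ on $H^c$, we obtain $\E^\P[\eta(B,T'')]\le3\eps$. Moreover, $\sigma=T''=T$ outside the event $\{\sigma<T\}\cup\{\eta(B,T)>\eps\}$, whose probability is at most $3\eps$.

\smallskip
\noindent\emph{Step 3. Comparison with a competitor.}
Let $\Q'_n$ and $\Q''_n$ be the laws of $(B,\sigma)$ and $(B,T'')$ under $\P$. They are u.i.\ confined rules, and both converge to $\P$ in total variation. We have $U'_n\le U$, so $(\Q'_n)$ is approximating. We also have $U''_n\ge U'_n$.

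Let $\Q\in\Pc(\mu)$ be arbitrary, and apply Proposition \ref{prop:stab} with the constant sequence $\Q_n=\Q$. We get u.i.\ confined rules $\Qt_n$ with terminal laws $\beta''_n$ and $\|\Qt_n-\Q\|\to0$. Using \eqref{eq:slack} first for $\Qt_n$ and then for $\Q''_n$,
\[
\E^{\Qt_n}[\xi]\le\beta''_n(\lambda_n)+\E^\W[S^n_0]=\E^{\Q''_n}[\xi]+\E^{\Q''_n}[\eta_n]\le\E^{\Q''_n}[\xi]+3\eps_n .
\]
By \eqref{eq:cont}, letting $n\to\infty$ gives $\E^\Q[\xi]\le\E^\P[\xi]$. Thus $\P$ is an optimizer. \qed

\begin{Remark}
\rm \rmi The proof of items (i) and (ii) follows the strategy of \cite{GTT}, which combines a minimizing dual sequence with the section theorem, together with the conditioning of \cite{BCH}. The maximal optimizer $\Ph$ is what makes the set common to all optimizers.

\noindent\rmii In \cite{BNS}, Choquet's theorem is applied to the full dual problem, after a compactness result for dual elements. Here it is applied only to a penalized problem with bounded multipliers, and Proposition \ref{prop:stab} removes the penalty. Relating the absence of a duality gap to the behaviour of the value under small defects of mass is in the spirit of Beiglb\"ock, L\'eonard \& Schachermayer \cite{BLS} for classical transport. Unlike \cite{BNS}, we obtain no dual optimizer, and we do not need one.
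\end{Remark}

\end{document}
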